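# Fractional Brownian motion with diffusing boundaries: Exact asymptotics for anomalous polymer translocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polymer whose ends gain and lose monomers while it crosses a nanopore can be described by a walker, the pore, moving between two diffusing sinks. Hartmann, Majumdar and Rosso solved this model for a Brownian pore. For a fractional Brownian pore with Hurst exponent $H$, their simulations suggested power-law tails for the translocation time and the final chain length, with exponents varying continuously with $H$. We determine these tails rigorously for every $H\ne1/2$ and find a different picture. For $H<1/2$ we obtain the joint density pointwise, with its amplitude and a power-law error bound. Its marginals decay as $t^{-2}$ and $z^{-3}$ for all such $H$ and all positive diffusion constants. For $H>1/2$ there is no power law. Both tails are stretched exponentials, and we find the joint large deviation function. We also show that for $H<1/2$ immobilizing one end changes the persistence exponent from $1$ to $3/2-H$.

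## I. Introduction: anomalous translocation of a chain of fluctuating length

The number of monomers that have crossed a narrow pore is not a Markov process, because the rest of the chain relaxes slowly. A standard model for it is fractional Brownian motion (fBM), with $H<1/2$ for an unbiased self-avoiding chain [1]. Hartmann, Majumdar and Rosso (HMR) [2] added polymerization and depolymerization at the two ends. Seen from the chain, the pore then moves between two absorbing sinks, which diffuse with constants $D_1$ and $D_3$.

The distances from the pore to the left and right sinks are

$$z_1(t)=y_1+X(t)+\sigma_1W_1(t),\qquad z_2(t)=y_2-X(t)+\sigma_3W_3(t).\tag{1}$$

Here $y_1,y_2>0$, $L=y_1+y_2$ and $\sigma_i=\sqrt{2D_i}$. The standard Brownian motions $W_1,W_3$ and the fBM $X$ are independent, with $X(0)=0$ and $\mathbb E[X(t)-X(s)]^2=2D_2|t-s|^{2H}$, $D_2>0$.

We let all three processes run forever and call $\tau_i$ the first zero of $z_i$. The chain has length $\ell=z_1+z_2$. Translocation ends at time $\tau=\min(\tau_1,\tau_2)$, with final length $Z=\ell(\tau)$. We write $S(t)=\mathbb P(\tau>t)$ and $p_{\rm left}=\mathbb P(\tau_1<\tau_2)$.

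For $H=1/2$, HMR computed $p_{\rm left}$ and showed that the densities of $\tau$ and $Z$ decay as $t^{-\kappa}$ and $z^{-\beta}$, where

$$\kappa=1+\theta,\qquad \beta=1+2\theta,\qquad \theta=\frac{\pi}{2\cos^{-1}\big(D_2/\sqrt{(D_1+D_2)(D_2+D_3)}\big)}.\tag{2}$$

For $H\neq1/2$ they fitted power laws to simulations, concluded that the exponents depend continuously on $H$, and left the analytical treatment open. We give this treatment here. There are three results.

**(i) Subdiffusive pore.** Let $H<1/2$ and $D_1,D_3>0$. On the event $\tau_1<\tau_2$, the pair $(\tau,Z)$ has a density $J(t,z)$, which is $p_{\rm left}P^{\rm left}(t,z)$ in the notation of [2]. For every $0<\eta<(1-2H)/6$, as $t\to\infty$ and uniformly in $z>0$,

$$J(t,z)=\frac{A}{4\pi\sqrt{D_1D_3^3}}\,\frac{z}{t^3}\,e^{-z^2/4D_3t}+O(t^{-5/2-\eta}).\tag{3}$$

The motion of the pore enters the leading term only through the amplitude

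$$A=\mathbb E\big[(y_1+X(\tau_1))\,(y_2-X(\tau_2))\big]\in(0,\infty).\tag{4}$$

The marginal densities satisfy

$$\int_0^\infty\! J\,dz=\frac{A}{2\pi\sqrt{D_1D_3}\;t^2}+O(t^{-2-\eta}),\qquad \int_0^\infty\! J\,dt=\frac{4A}{\pi z^3}\sqrt{\frac{D_3}{D_1}}+O(z^{-3-\eta}).\tag{5}$$

Thus $\kappa=2$ and $\beta=3$. For exit on the right, one exchanges $D_1$ and $D_3$ in (3) and (5) and keeps the same $A$.

**(ii) One immobile end.** If $H<1/2$ and exactly one of $D_1,D_3$ vanishes, there are constants $c,C>0$ such that

$$c\,t^{-(3/2-H)}\le S(t)\le C\,t^{-(3/2-H)},\qquad t\ge1.\tag{6}$$

**(iii) Superdiffusive pore.** Let $H>1/2$ and $D_s=D_1+D_3>0$. Put

$$a=\frac{2H}{2H+1},\qquad \mu=\frac{2H-1}{2H+1},\qquad \lambda=-\lim_{t\to\infty}\frac1t\ln\mathbb P\Big(\max_{[0,t]}|X|\le\tfrac12\Big).$$

The number $\lambda\in(0,\infty)$ is the classical small-ball constant of fBM in our normalization. Then

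$$\ln S(t)\sim-c_\tau t^{\mu},\qquad c_\tau=\frac{\lambda}{\mu}\left[\frac{\pi\,\Gamma(H+\frac12)^2}{4D_s\lambda\,\Gamma(H)^2}\right]^{1/(2H+1)},\tag{7}$$

$$\ln\mathbb P(Z>z)\sim-c_Z\,z^{1-1/(2H)},\qquad c_Z=\frac{2H}{2H-1}\sqrt{\frac{\lambda}{D_s}}.\tag{8}$$

More generally, for $u,x>0$,

$$\lim_{\varepsilon\to0}\lim_{N\to\infty}N^{-\mu}\ln\mathbb P\Big(\tau_1<\tau_2,\ \big|\tfrac{\tau}{N}-u\big|<\varepsilon,\ \big|\tfrac{Z}{N^a}-x\big|<\varepsilon\Big)=-I(u,x),\tag{9}$$

$$I(u,x)=\min_{f\ge0,\ f(0)=0,\ f(u)=x}\ \int_0^u\Big[\frac{f'(s)^2}{4D_s}+\frac{\lambda}{f(s)^{1/H}}\Big]ds.\tag{10}$$

The inner limit in (9) may be read as either the upper or the lower limit. The same formula holds for exit on the right.

Several earlier works are close to ours. Uchiyama and Novikov [3] found the $t^{-1/2}$ survival law for Brownian motion near one slowly moving deterministic boundary. Random walks were treated in [4] and quenched random walls in [5]. For a single gap in (1), Aurzada, Kilian and Sönmez [6] obtained the persistence exponent $1-\max(H,1/2)$. The irrelevance of a subdiffusive particle's own motion is also known in the trapping problem [7]. These results concern survival probabilities. Equation (3) is a local statement about two correlated non-Markovian gaps, and it cannot be obtained by differentiating such estimates.

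The mechanism behind (iii) is a competition between confinement and large deviations. It is known from Brownian motion in a parabola, for the exit time [8] and the exit place [9]. Aurzada and Lifshits [10] extended the exit-time result to fBM. Their Section 4 covers two walls that are mirror images driven by a single noise, and the exponent $\mu$ for that model is theirs. What is new in (iii) is the treatment of independent sinks, together with the final length and the joint law of time, length and exit side.

Section II studies one sink for a given trajectory of the pore. Section III deals with the splitting probability. We prove (i) and (ii) in Section IV and (iii) in Section V, and conclude in Section VI. The letters $c,C$ denote positive constants whose values may change from line to line.

## II. A diffusing sink facing a given trajectory of the pore

Once $X$ is given, the two gaps are independent. We therefore start with a single gap $h(t)+\sqrt{2D}\,W(t)$, where $h$ is a deterministic continuous function with

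$$h(0)>0,\qquad |h(t)|\le K(1+t)^\gamma,\qquad K\geq1,\quad 0<\gamma<\tfrac12.\tag{11}$$

Let $T$ be the first zero of the gap and $Q(t)=\mathbb P(T>t)$. Let $k(t,x)$ be the density of the gap on $\{T>t\}$, defined for every $x>0$ as the Gaussian density times the survival probability of the bridge. Set

$$V=\mathbb E\,h(T),\qquad V_t=\mathbb E[h(T);T\le t],\qquad \rho_D(t,x)=\frac{x\,e^{-x^2/4Dt}}{2\sqrt\pi\,(Dt)^{3/2}}.$$

With $\delta=1/4-\gamma/2$, we show that for all $t,x>0$,

$$|k(t,x)-V\rho_D(t,x)|\le CK^qt^{-1-\delta},\tag{12}$$

$$|Q(t)-V/\sqrt{\pi Dt}\,|\le CK^qt^{-1/2-\delta},\tag{13}$$

$$0<V\le CK^q,\qquad |V-V_t|\le CK^qt^{-\delta}.\tag{14}$$

Here $C$ and $q$ depend only on $\gamma$ and $D$. The leading term of (13) is classical [3]. We need the error terms, and their polynomial dependence on $K$, in order to average over the pore.

We may take $2D=1$, and we write $\rho=\rho_{1/2}$. The Brownian rescaling $h(t)\to h(\xi^2t)/\xi$ with $\xi=K^{1/(1-2\gamma)}$ reduces (11) to $K=1$. Undoing it multiplies the bounds by at most $\xi^{1+2\delta}$. So we may also take $K=1$.

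**A first bound.** Following an idea of [4], we combine optional stopping with the Harris–FKG inequality. Optional stopping gives $V_t=\mathbb E[W(t);T>t]$. Both $W(t)^+$ and the indicator of $T>t$ increase with the increments of $W$, so

$$\mathbb E[W(t)^+;T>t]\ge\sqrt{t/2\pi}\;Q(t).$$

On $\{T>t\}$ we also have $W(t)\ge-(1+t)^\gamma$. Hence

$$\big[\sqrt{t/2\pi}-(1+t)^\gamma\big]Q(t)\le V_t\le\mathbb E(1+T\wedge t)^\gamma=1+\gamma\int_0^t(1+s)^{\gamma-1}Q(s)\,ds.$$

The function $(1+s)^{\gamma-1}s^{-1/2}$ is integrable on $(0,\infty)$. Gronwall's inequality, applied to $\sqrt t\,Q(t)$, therefore gives $Q(t)\le C/\sqrt t$. It follows that

$$\mathbb E(1+T)^\gamma\le C,\quad |V-V_t|\le C(1+t)^{\gamma-1/2},\quad \mathbb E[W(t)^2;T>t]\le\mathbb E(T\wedge t)\le C\sqrt t.\tag{15}$$

This proves the upper bounds in (14). It also proves (12) and (13) for bounded $t$, since $k\le Ct^{-1/2}$ and $\rho\le C/t$.

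**Comparison with fixed walls.** For large $t$, put $s=t^{1-2\delta}$, $u=t-s$ and $b=(1+t)^\gamma$. The propagator with a fixed absorbing wall at the origin is

$$g_u(w,x)=\frac{e^{-(x-w)^2/2u}-e^{-(x+w)^2/2u}}{\sqrt{2\pi u}}\quad(w,x>0),$$

extended by zero elsewhere. It is Lipschitz in each variable, with constant $C/u$.

During $[s,t]$, survival is implied by $W>b$ and implies $W>-b$. Given $T>s$ and $W(s)=w$, the density of the surviving gap at $x$ therefore lies between the two numbers $g_u(w\pm b,\,x-h(t)\pm b)$. By the Lipschitz bound and Taylor's formula, both equal

$$g_u(w,x)+O(b/t)=w^+\rho(u,x)+O(w^2t^{-3/2})+O(b/t).$$

Next, $\rho(u,x)=\rho(t,x)+O(s/t^2)$, and (15) gives $\mathbb E[W(s)^+;T>s]=V+O(b/\sqrt s)$. Averaging over $w$ on $\{T>s\}$, we find

$$k(t,x)=V\rho(t,x)+\frac1t\,O\big(b/\sqrt s+\sqrt{s/t}\big).$$

Both ratios are of order $t^{-\delta}$, which proves (12).

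For (13), replace $g_u$ by the fixed-wall survival probability $\operatorname{erf}(w^+/\sqrt{2u})$. It has Lipschitz constant $C/\sqrt u$ and equals $w^+\sqrt{2/\pi u}+O(w^2/u)$. The same averaging gives (13).

**Positivity.** Equation (13) shows that $V\ge0$ for every admissible $h$. Let $h_w=w+h(1+\cdot)$. The Markov property at time $1$, (13) and Fatou's lemma give

$$V[h]\ge\mathbb E\big[V[h_{W(1)}];\,T>1\big].$$

For large $w$, rescaling with $\xi=2w$ brings $h_w$ to the case $K=1$. Then (15) yields $V[h_w]\ge w-Cw^{2\gamma}>0$. The event $\{T>1,\ W(1)>w_0\}$ has positive probability for every $w_0$, so $V[h]>0$.

## III. Splitting probability for a fractional walker between two diffusing walls

For $H\ne1/2$ the model is not scale invariant. Measuring lengths in units of $L$ and times in units of $L^2$ leaves the law of the sinks unchanged and replaces $X$ by $L^{2H-1}X$. We consider long chains, $L\to\infty$ with $y_2/L$ fixed.

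Let $H<1/2$ and $D_1,D_3>0$. Brownian motion crosses a level immediately after reaching it. The rescaled $\tau_i$ therefore converge almost surely to the hitting times for an immobile pore. In the original units these are distributed as $y_1^2/(\sigma_1n_1)^2$ and $y_2^2/(\sigma_3n_2)^2$, with independent standard Gaussians $n_1,n_2$. Since $n_2/n_1$ is a Cauchy variable,

$$p_{\rm left}\to\frac2\pi\tan^{-1}\Big(\frac{y_2}{y_1}\sqrt{\frac{D_1}{D_3}}\Big).\tag{16}$$

This is the HMR formula evaluated at $D_2=0$.

For $H>1/2$ we use the time unit $L^{1/H}$ instead, which multiplies the sink displacements by $L^{1/(2H)-1}\to0$. An fBM also crosses a given nonzero level immediately, because its maximum over a rational time interval has no atom there. Thus $p_{\rm left}$ tends to the fixed-wall splitting probability of fBM studied in [11].

Equation (5), proved in the next section, gives two further splitting laws. For $H<1/2$, any $L$ and any starting point,

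$$\lim_{t\to\infty}\mathbb P(\text{left}\mid\tau=t)=\frac12,\qquad \lim_{z\to\infty}\mathbb P(\text{left}\mid Z=z)=\frac{D_3}{D_1+D_3}.\tag{17}$$

## IV. Joint distribution of the hitting time and the separation for $H<1/2$

Fix $\gamma\in(H,1/2)$. Until Section IV D we assume $D_1,D_3>0$. We extend $X$ to negative times and write $X^v=X(v+\cdot)-X(v)$. This shifted path has the same law as $X$.

Let $k_i(X;t,x)$, $Q_i(X;t)$, $V_i(X)$ and $V_{i,t}(X)$ be the quantities of Section II for the gap $z_i$. They correspond to $(h,D)=(y_1+X,D_1)$ and $(y_2-X,D_3)$. Both functions $h$ satisfy (11) with

$$K(X)=1+L+\sup_{s\ge0}\frac{|X(s)|}{(1+s)^\gamma}.$$

This variable is finite because $\gamma>H$, and it has all moments by Fernique's theorem.

Given $X$, the times $\tau_1$ and $\tau_2$ are independent and have no atoms. Hence $\tau_1\neq\tau_2$ almost surely, and the amplitude (4) equals $\mathbb E[V_1V_2]$. It is finite and positive by (14). The rescaling of Section III, together with (15), also gives $A=y_1y_2[1+O(L^{2H-1})]$ for long chains.

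### A. Exact formula for the density

For a given rough trajectory of the pore, we cannot compute the hitting-time density as a probability flux. We use the stationarity of the increments to avoid the flux altogether. Molchan [12] used stationarity in a related way to connect persistence with the expected maximum.

Let $W$ be another independent Brownian motion, and set

$$M(r)=\max_{0\le u\le r}[-X(u)-\sigma_1W(u)],\qquad R=R(t)=\min(t,\,t^{1-2\delta/3}).$$

We claim that for every measurable $\Psi\ge0$,

$$\mathbb E\,\Psi(\tau_1,X)=\int_0^\infty\frac{dt}{R}\;\mathbb E\int_0^Rk_1\big(X^{r-t};t-r,M(r)\big)\,\Psi(t,X^{r-t})\,dM(r).\tag{18}$$

To prove this, let $\varphi(t,r)=1/R(t)$ for $0<r<R(t)$, and $\varphi=0$ otherwise. Insert $1=\int_0^{\tau_1}\varphi(\tau_1,\tau_1-s)\,ds$ on the left of (18). Given $X$, the Markov property of $W_1$ at time $s$ turns the left side into

$$\int_0^\infty ds\;\mathbb E\int_0^\infty dx\;k_1(X;s,x)\,\varphi(s+r_x,r_x)\,\Psi(s+r_x,X),$$

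where $r_x$ is the first time at which $-X^s-\sigma_1W$ reaches $x$.

For each $s$, replace $X$ by $X^{-s}$, which does not change the expectation. Then $r_x$ becomes the generalized inverse of the continuous nondecreasing function $M$. The substitutions $x=M(r)$ and $t=s+r$ give (18).

Given $X$ and $W_1$, the density of $Z$ on $\{\tau_1<\tau_2\}$ is $k_2(X;\tau_1,z)$. So (18) shows that the joint density exists and equals

$$J(t,z)=\frac1R\,\mathbb E\int_0^Rk_1\big(X^{r-t};t-r,M(r)\big)\;k_2(X^{r-t};t,z)\,dM(r).\tag{19}$$

In this formula $k_1$ is evaluated at a distance of order $\sqrt R$ from the sink, where (12) is accurate.

### B. Asymptotic large-$t$ behavior

We write $O_*(t^{-c})$ for a quantity that is bounded, uniformly in $r\le R$ and $z$, by a random variable whose $L^n$ norm is at most $t^{-c+o(1)}$ for every $n$.

For $0\le v\le1$ we have $K(X^v)\le4K(X)$. Hence $\sup_{|v|\le t}K(X^v)$ is bounded by the maximum of $O(t)$ identically distributed variables that have all moments. It is therefore $O_*(1)$. We also have $M(R)=O_*(\sqrt R)$. Equation (12) now gives

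$$k_1=\frac{V_1(X^{r-t})\,M(r)}{2\sqrt\pi\,(D_1t)^{3/2}}+O_*\big(t^{-1-\delta}+R^{3/2}t^{-5/2}\big),$$

$$k_2=V_2(X^{r-t})\,\rho_{D_3}(t,z)+O_*(t^{-1-\delta}).$$

We insert these in (19) and use $\rho_{D_3}\le C/t$ and $R^{-1}\int_0^RdM=O_*(R^{-1/2})$. The result is

$$J(t,z)=\frac{\rho_{D_3}(t,z)}{2\sqrt\pi\,(D_1t)^{3/2}}\,\Lambda+O\big(t^{-5/2-2\delta/3+o(1)}\big),\tag{20}$$

where

$$\Lambda=\frac1{2R}\,\mathbb E\int_0^R(V_1V_2)(X^{r-t})\;d[M(r)^2].$$

It remains to show that the two factors in $\Lambda$ decouple.

By (14), replacing $(V_1V_2)(X^{r-t})$ by $Y(r)=(V_{1,t/4}V_{2,t/4})(X^{r-t})$ changes $\Lambda$ by $O(t^{-\delta+o(1)})$. For large $t$ we have $R<t/4$, so the process $Y$ depends only on the increments of $X$ before time $-t/2$.

We now use the Mandelbrot–Van Ness representation [13],

$$X(u)=c_H\int_{-\infty}^{\infty}\big[(u-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big]dB(s),\tag{21}$$

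where $B$ is a Brownian motion and $c_H$ is a normalization. On $[0,R]$, write $X=X_{\rm near}+X_{\rm far}$, where $X_{\rm far}$ collects the noise at $s<-t/2$. The part $X_{\rm near}$ is independent of $(Y,X_{\rm far})$. The part $X_{\rm far}$ is smooth and vanishes at $0$, and

$$\mathbb E\,X_{\rm far}'(u)^2\le C\int_{t/2}^\infty s^{2H-3}ds\le Ct^{2H-2}.$$

In the definition of $M$, replace $X_{\rm far}$ by an independent copy $\tilde X_{\rm far}$. This preserves the law of $M$ and makes it independent of $Y$. Given $B$ and $\tilde X_{\rm far}$, the replacement is a smooth shift of $\sigma_1W$. By the Cameron–Martin formula, its cost in total variation is at most $C\|X_{\rm far}'-\tilde X_{\rm far}'\|_{L^2[0,R]}$.

The joint law of $(Y,M)$ is thus within total variation distance $C\sqrt R\,t^{H-1}\le Ct^{-2\delta}$ of the product of its marginals. Under both laws, $(2R)^{-1}\int_0^R Y\,d[M^2]$ is $O_*(1)$. The Cauchy–Schwarz inequality then gives

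$$\Lambda=\mathbb E\,Y(0)\;\frac{\mathbb E\,M(R)^2}{2R}+O(t^{-\delta+o(1)}),$$

where we used that $\mathbb E\,Y(r)$ does not depend on $r$.

By (14), $\mathbb E\,Y(0)=A+O(t^{-\delta})$. The variable $M(R)$ differs from the maximum of $-\sigma_1W$ by at most $\max_{[0,R]}|X|$, so $\mathbb E\,M(R)^2=2D_1R\,[1+O(R^{H-1/2})]$. Therefore

$$\Lambda=AD_1+O(t^{-\delta+o(1)}).$$

Substituting in (20) proves (3), since $2\delta/3\to(1-2H)/6$ as $\gamma\downarrow H$.

### C. Marginal distributions

Integrating (19) over $z$ replaces $k_2$ by $Q_2$. We repeat Section IV B with (13) in place of (12) for this factor. Then $\rho_{D_3}$ becomes $(\pi D_3t)^{-1/2}$ and the error in (20) is multiplied by $\sqrt t$. This is the first formula in (5).

For the second, put $t_0=z^{2-\varepsilon}$. The leading term of (3) can be integrated over $t>t_0$ using $\int_0^\infty t^{-3}e^{-c/t}dt=c^{-2}$. This gives the stated $z^{-3}$ term, up to a correction smaller than any power of $z$. The error in (3) contributes $O(t_0^{-3/2-\eta})$, which is $O(z^{-3-\eta})$ for small $\varepsilon$.

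By (18), the times $t\le t_0$ contribute $\mathbb E[k_2(X;\tau_1,z);\tau_1\le t_0]$. We bound $k_2$ by the free Gaussian density. If $\max_{[0,t_0]}|X|\le z/4$, this gives $k_2\le C\tau_1^{-1/2}e^{-cz^\varepsilon}$. The complementary event has probability at most $Ce^{-cz^{2-4H}}$, and on it $k_2\le C\tau_1^{-1/2}$. Finally, $\mathbb E\,\tau_1^{-1}<\infty$, because $\mathbb P(\tau_1\le s)\le Ce^{-cs^{-2H}}$ for $s\le1$. By Cauchy–Schwarz, the early times contribute less than any power of $z$. This proves (5).

### D. One immobile end

By symmetry we may take $D_1=0<D_3$. Let $\Pi_t(y)=\mathbb P(X>-y\text{ on }[0,t])$, and let $E_t$ be this event for $y=y_1$. Then

$$S(t)=\Pi_t(y_1)\;\mathbb E[Q_2(X;t)\mid E_t].\tag{22}$$

Mönch [14] proved that $\Pi_t(1)\sim Ct^{H-1}$ for $H<1/2$, sharpening [12]. Hashorva and Novikov [15] gave a different proof, valid for all $H$. By self-similarity, $\Pi_t(y)\le Cy^{(1-H)/H}t^{H-1}$ for all $y,t>0$, and $\Pi_t(y_1)\ge ct^{H-1}$ for $t\ge1$. We must show that the second factor in (22) is of order $t^{-1/2}$.

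For $H<1/2$ and $s,u\ge0$, we have $0\le\mathbb E[X(s)X(u)]\le2D_2s^{2H}$. Tilting by $e^{\pm X(s)/s^H}$ therefore shifts the path by at most $2D_2s^H$, so

$$\mathbb E\big[e^{\pm X(s)/s^H}\mid E_t\big]\le e^{D_2}\,\frac{\Pi_t(y_1+2D_2s^H)}{\Pi_t(y_1)}\le C(1+s)^{1-H}.$$

By Jensen's inequality, $m(s)=\mathbb E[X(s)\mid E_t]$ satisfies $|m(s)|\le Cs^H\ln(2+s)$, uniformly in $t\ge1$.

As in [15], we control the fluctuations by Hargé's inequality [16]. For a centered Gaussian vector $X$ conditioned on a convex event, with conditional mean $m$, it states that the conditional expectation of $\Phi(X-m)$ is at most $\mathbb E\,\Phi(X)$ for every convex $\Phi$. We apply it, through finite sets of times, to powers of the norm

$$\|X\|_*=\sup_{s>0}\frac{|X(s)|}{s^{H/2}+s^\gamma}.$$

All moments of $\|X\|_*$ given $E_t$ are then bounded uniformly in $t\geq1$.

Since $K(X)\le C(1+\|X\|_*)$, equations (13) and (14) give the upper bound in (6). For the lower bound, choose $K_0$ such that $\mathbb P(\|X\|_*\le K_0\mid E_t)\ge1/2$ for all $t\geq 1$. On this event, $y_2-X$ lies above the fixed function $h_0(s)=y_2-K_0(s^{H/2}+s^\gamma)$. As $V[h_0]>0$, equation (13) gives $Q_2\ge ct^{-1/2}$ there. This proves (6).

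## V. The superdiffusive case $H>1/2$

The pore now spreads faster than the sinks, and long survival requires the chain to grow. Over a time $N$, reaching a length $N^a$ costs of order $N^{2a-1}$ in log-probability. Confining the pore to that length costs of order $N^{1-a/H}$. Our value of $a$ makes both costs equal to $N^\mu$. We now prove matching upper and lower bounds. Throughout, $\nu=1/H<2$.

Let $X_0$ be the part of (21) coming from $s>0$, the Riemann–Liouville process. Li and Linde [17] proved that the limit $\lambda$ exists and is the same for $X$ and $X_0$. By scaling, for each $\varepsilon\in(0,\lambda)$ and all $\Delta,w>0$, both processes satisfy

$$c_\varepsilon e^{-(\lambda+\varepsilon)\Delta w^{-\nu}}\le\mathbb P\Big(\max_{[0,\Delta]}|X|\le \frac w2\Big)\le C_\varepsilon e^{-(\lambda-\varepsilon)\Delta w^{-\nu}}.\tag{23}$$

We also use three inequalities for a centered Gaussian process $X$ and symmetric convex sets $E,E'$ [18,19]:

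- Anderson's inequality: $\mathbb P(X-\phi\in E)\le\mathbb P(X\in E)$.
- The shift inequality: $\mathbb P(X-\phi\in E)\ge e^{-\|\phi\|_X^2/2}\,\mathbb P(X\in E)$, where $\|\cdot\|_X$ is the Cameron–Martin norm.
- Royen's correlation inequality: $\mathbb P(X\in E\cap E')\ge\mathbb P(X\in E)\,\mathbb P(X\in E')$.

### A. The optimal growth profile

The trial path $x(s/u)^a$ has finite action, so the direct method gives a minimizer $f$ in (10). Passing to the concave majorant does not increase the kinetic term and lowers the potential term. Hence $f$ is concave, and so positive on $(0,u]$. There it solves the Euler–Lagrange equation, which has a first integral:

$$f''=-2D_s\lambda\nu f^{-\nu-1},\qquad f'^2=4D_s\lambda f^{-\nu}+\text{const}.\tag{24}$$

Consequently $f$ and $f'$ are of exact orders $s^a$ and $s^{a-1}$ near $0$, and $f''=O(s^{a-2})$. Moreover, $f$ extends as a positive solution slightly beyond $u$.

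Now take $u=1$ and leave the endpoint free. The minimizer is nondecreasing, since its running maximum would otherwise have smaller action. It ends at some $x_*>0$, with $f'(1)=0$. Separating variables in (24) gives

$$1=\frac{x_*^{1/a}}{2\sqrt{D_s\lambda}}\int_0^1\frac{dv}{\sqrt{v^{-\nu}-1}}=\frac{x_*^{1/a}}{2\sqrt{D_s\lambda}}\;\frac{\sqrt\pi\,\Gamma(H+\frac12)}{\Gamma(H)}.\tag{25}$$

Let $\mathcal K$ and $\mathcal P$ be the kinetic and potential parts of the action. The first integral gives $\mathcal P-\mathcal K=\lambda x_*^{-\nu}$. Stationarity under $f\to cf$ gives $2\mathcal K=\nu\mathcal P$. Therefore

$$\min_xI(1,x)=\mathcal K+\mathcal P=\lambda x_*^{-\nu}/\mu=c_\tau.\tag{26}$$

If instead the duration is free, the integrand of (10) is at least $\sqrt{\lambda/D_s}\,|f'|f^{-\nu/2}$, with equality for $f(s)=(2\sqrt{D_s\lambda}\,s/a)^a$. Integrating from $f=0$ to $f=x$ gives

$$\min_uI(u,x)=c_Z\,x^{1-\nu/2}.\tag{27}$$

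### B. Upper bound

Fix $U>0$ and set $\ell_N(s)=\ell(Ns)/N^a$ on $[0,U]$. By Schilder's theorem, $\ell_N$ is exponentially tight and obeys a large deviation principle with speed $N^\mu$ and rate $\int_0^Uf'^2/4D_s$, on paths with $f(0)=0$. Define

$$\mathcal A(u,f)=\int_0^U\frac{f'^2}{4D_s}\,ds+\lambda\int_0^u(f^+)^{-\nu}ds,$$

with the value $+\infty$ whenever Schilder's rate is infinite. This function is lower semicontinuous and has compact level sets. We claim that for every closed set $\mathcal F\subset[0,U]\times C[0,U]$,

$$\limsup_{N\to\infty}N^{-\mu}\ln\mathbb P\big[(\min(\tau/N,U),\ell_N)\in\mathcal F\big]\le-\inf_{\mathcal F}\mathcal A.\tag{28}$$

By exponential tightness, it suffices to bound the probability of a small neighborhood of each point $(u,f)$. For $u=0$, Schilder's theorem is enough. For $u>0$, consider the event $\{\tau>N(u-\varepsilon),\ \|\ell_N-f\|_\infty\le\varepsilon\}$. Condition on both sinks, and divide $[0,N(u-\varepsilon)]$ into $n$ equal blocks.

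In block $j$, the pore must stay within $w_j/2$ of the midpoint of the sinks. Here $w_j=N^a(f_j+\varepsilon)$, and $f_j$ is the maximum of $f^+$ on the rescaled block. Given $B$ up to the start of the block, $X$ is a known function plus an independent copy of $X_0$. Applying Anderson's inequality and (23) block by block, we bound the conditional survival probability by

$$C_\varepsilon^n\exp\Big[-(\lambda-\varepsilon)N^\mu\,\frac{u-\varepsilon}{n}\sum_{j=1}^n(f_j+\varepsilon)^{-\nu}\Big].$$

Multiply this by Schilder's bound for $\|\ell_N-f\|_\infty\le\varepsilon$. Letting $N\to\infty$, then $n\to\infty$, then $\varepsilon\to0$ gives the rate $\mathcal A(u,f)$. This proves (28).

The upper bounds in (iii) are special cases of (28).

- For (9), take $U>u$ and the shrinking closed sets $\{(u',f):|u'-u|\le\varepsilon,\ |f(u')-x|\le\varepsilon\}$.
- For (7), take $N=t$, $U=1$ and $\mathcal F=\{u=1\}$, and use (26).
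- For (8), take $N=z^{1/a}$ and $\mathcal F=\{f(u)\ge1\}\cup\{u=U\}$. By (26), (27) and scaling, the infimum is at least $\min(c_Z,c_\tau U^\mu)$. This equals $c_Z$ for large $U$.

### C. Lower bound

Let $f$ be a minimizer in (10), let $\varepsilon$ be small, and put $N'=(u+\varepsilon)N$. On $[0,N']$ define

$$F(s)=N^a\big[f((s+1)/N)-f(1/N)\big],\qquad G=y+F,\qquad y=\min(y_1,y_2).$$

By Section V A, uniformly for large $N$,

$$c(1+s)^a\le G\le C(1+s)^a,\qquad |F'|\le C(1+s)^{a-1},\qquad |F''|\le C(1+s)^{a-2}.\tag{29}$$

Choose a smooth $\chi\ge0$ that vanishes on $[0,u]$ and has $\chi(u+\varepsilon)=2f(u+\varepsilon)$. Put

$$p=D_1/D_s,\qquad \phi(s)=(\tfrac12-p)F(s)-N^a\chi(s/N).$$

We require, throughout $[0,N']$, the three independent conditions

$$|\sigma_1W_1-pF|\le\varepsilon G,\qquad|\sigma_3W_3-(1-p)F|\le\varepsilon G,\qquad|X-\phi|\le(\tfrac12-\varepsilon)G.\tag{30}$$

Substitution in (1) shows that $z_2>0$ on $[0,N']$ and $z_1>0$ on $[0,uN]$. The term $\chi$ forces $z_1(N')<0$ for large $N$. So (30) implies a left exit with $uN<\tau\le N'$ and $Z/N^a=x+O(\varepsilon)$.

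**Cost of the sinks.** Since $a>1/2$, a Brownian motion stays forever within $\pm c\varepsilon(1+s)^a$ with positive probability. By the shift inequality, the first two conditions in (30) hold with probability at least

$$c_\varepsilon\exp\Big[-\frac1{4D_s}\int_0^{N'}F'^2ds\Big].$$

Here we used $p^2/D_1+(1-p)^2/D_3=1/D_s$. If one sink is immobile, its condition is automatic and its term is omitted.

**Cost of steering the pore.** Extend $\phi'$ to the whole line by bringing it linearly to zero over a unit interval on each side. By (29), $\|\phi'\|_2^2=O(N^\mu)$ and $\|\phi''\|_2=O(1)$. The spectral representation of fBM and Hölder's inequality give

$$\|\phi\|_X^2\le C\int|\omega|^{2H-1}|\widehat{\phi'}(\omega)|^2d\omega\le C\|\phi'\|_2^{3-2H}\|\phi''\|_2^{2H-1}=o(N^\mu).$$

By the shift inequality, we may therefore drop $\phi$ from the third condition at a cost $e^{-o(N^\mu)}$. This is why only the sum $D_1+D_3$ enters (10), and why both exit sides have the same rate.

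**Cost of confining the pore.** Cut $[0,N']$ at the points $s_j=(1+\varepsilon)^j-1$. This gives $O(\ln N)$ blocks. By (29), $G$ exceeds its minimum $G_j$ on block $j$ by at most a factor $1+O(\varepsilon)$. It suffices to require, for every $j$,

$$|X(s_j)|\le\varepsilon y,\qquad |X-X(s_j)|\le(\tfrac12-2\varepsilon)G_j\ \text{ on block } j.$$

These events are symmetric and convex. By Royen's inequality, their joint probability is at least the product of their probabilities. Each event of the first kind has probability at least $c_\varepsilon/N$, and (23) applies to those of the second kind. The product is at least

$$\exp\Big[-(\lambda+O(\varepsilon))\int_0^{N'}G^{-\nu}ds-O(\ln^2N)\Big].$$

By (29) and dominated convergence,

$$N^{-\mu}\int_0^{N'}F'^2\,ds\to\int_0^{u+\varepsilon}f'^2\,ds,\qquad N^{-\mu}\int_0^{N'}G^{-\nu}ds\to\int_0^{u+\varepsilon}f^{-\nu}ds.$$

So (30) has probability at least $\exp\{-N^\mu[I(u,x)+O(\varepsilon)+o(1)]\}$. Letting $\varepsilon\to0$ gives the lower bound in (9).

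The choice $(u,x)=(1,x_*)$ gives the lower bound in (7). Taking the optimal $u$ in (27) and letting $x\downarrow1$ gives the lower bound in (8). This completes the proof of (iii).

## VI. Conclusion

When both ends of the chain fluctuate, the continuously varying exponents (2) occur only at $H=1/2$. For every $H<1/2$ the exponents are $\kappa=2$ and $\beta=3$, and the mean translocation time is infinite. For every $H>1/2$ all moments of the translocation time and of the final length are finite. An $H$-dependent exponent, $3/2-H$, appears for a subdiffusive pore when one end is immobile.

The exponents fitted in [2] for $H\ne1/2$ must therefore be finite-time effective values. This is compatible with the range $t\le100$ used there. For $H=1/4$ and equal $D_i$, the variance of the pore at $t=100$ is still a tenth of that of a sink, and the fit $\kappa=2.11(19)$ for the slower system already agrees with (5). For $H=3/4$, the variable $t^\mu=t^{1/5}$ has only reached about $2.5$.

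Some questions remain open. We have no closed form for $p_{\rm left}$ or $A$ at finite $L$. For $H>1/2$ our results give the leading order of the logarithm of probabilities, in terms of the small-ball constant $\lambda$, and the prefactors are not determined. It would also be useful to describe the crossover to (2) as $H\to1/2$.
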